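\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cisym}{\perp\!\!\!\perp}
\newcommand{\Finc}{\mathsf{FOPT}(\leq^\delta)}
\newcommand{\Find}{\mathsf{FOPT}(\leq^\delta,\cisym^\delta_{\mathrm c})}
\newcommand{\Fcond}{\mathsf{FOPT}(\leq^\delta_{\mathrm c})}
\newcommand{\Fsum}{\mathsf{FO}_{\mathbb R_{\geq0}}(\times,\mathrm{SUM})}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\LL}{\mathsf L}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\COND}{\mathrm{COND}}
\newcommand{\ACR}{\mathrm{AC}^0_{\mathbb R}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mN}{\mathcal N}
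\newcommand{\wcn}{\mathop{\dot\sim}}
\newcommand{\vvee}{\mathbin{\backslash\!\backslash\!/}}

\begin{document}

\begin{frontmatter}
\title{On the data complexity of elementary logics for quantitative dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the data complexity in the BSS-model of the probabilistic logics introduced by Hannula, Hirvonen, and Kontinen, who proved a polynomial time upper bound and asked for the exact complexity. With built-in numerical predicates, their metafinite logic captures the constant-depth real circuits that have binary multiplication and at most one comparison on each path. Their three team logics capture, up to copying of weights, three distinct proper subclasses. We then prove, for every $r$, that $r+1$ comparisons per path are exponentially more powerful than $r$. Thus an infinite strict hierarchy separates these logics from $\ACR$, the best upper bound that follows from earlier work. For weights written in binary over a common denominator, the four logics have the same data complexity, namely that of threshold circuits of majority-depth one.
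\end{abstract}
\end{frontmatter}

\section{Introduction}

In this article we determine the data complexity of the elementary logics for \emph{probabilistic team semantics}. Hannula, Hirvonen, and Kontinen \cite{HHK} introduced these logics, showed that each fixed formula can be evaluated in polynomial time by a BSS-machine, and left the exact complexity open. We replace their upper bound by an exact characterization of each logic in terms of constant-depth circuits over the reals. We also prove, without complexity-theoretic assumptions, that the resulting classes are distinct and lie at the bottom of an infinite strict hierarchy.

Team semantics goes back to Hodges \cite{Hodges} and to the dependence logic of V\"a\"an\"anen \cite{Vaananen}. In its probabilistic form \cite{DHKMV}, a formula describes a distribution over assignments. Following the logic $\mathsf{FOT}$ of Kontinen and Yang \cite{KY}, the logics $\Finc$, $\Find$, and $\Fcond$ of \cite{HHK} use weak connectives and quantifiers. Their characteristic atoms express comparison of probabilities, conditional independence, and comparison of conditional probabilities, respectively. All three translate into a metafinite logic $\Fsum$. This in turn translates into the fixed point logic of Gr\"adel and Meer \cite{GM}, which places its data complexity in $\mathrm P^0_\R$, polynomial time with machine constants $0$ and $1$ \cite[Theorem 8.1]{HHK}.

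Better upper bounds follow from results on stronger logics. Barlag and Vollmer \cite{BV} characterized the constant-depth class $\ACR$ by first-order logic with aggregate sums and products, of which $\Fsum$ is a fragment. On rational weights, the logic $\mathsf{FO}(\SUM)$ of Grohe et al.\ \cite{GSSV}, which also contains $\Fsum$, has data complexity in uniform $\mathrm{TC}^0$ \cite[Theorem 3.9]{Grohe}. A related logic captures uniform $\mathrm{TC}^0$ on ordered Boolean structures \cite{Soeteman}. For $\Fcond$ itself, sentences are known to have only first-order expressive power \cite{HHKMMV}, but sentences do not depend on the weights of the team.

Our characterization uses the \emph{test depth} of a circuit, the largest number of comparisons on a path. Let $\TD_r$ be the class given by circuits of polynomial size, constant depth, and test depth $r$, with unbounded sums and binary products. We show that $\Fsum$ captures $\TD_1$, and that nesting its comparisons $r$ deep captures $\TD_r$. As usual in descriptive complexity, the logics are equipped with built-in numerical predicates. If the weights of the team may be copied, the three team logics capture subclasses $\LIN$, $\IND$, and $\COND$, obtained by restricting the form of the comparisons. The translations combine the method of \cite{BIS,Immerman} with the standard expansion of an arithmetic circuit into parse trees (see, e.g., \cite{HV}).

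In the second part we prove that
\[
\LIN\subsetneq\IND\subsetneq\COND\subsetneq\TD_1\subsetneq\TD_2\subsetneq\TD_3\subsetneq\dots\subsetneq\bigcup_r\TD_r\subsetneq\ACR .
\]
The first three separations and the last one use a familiar argument about algebraic boundaries. Ibeling et al.\ \cite{IIMM} obtained an expressive hierarchy of the same kind for propositional probability languages. The main lower bound is $\TD_r\neq\TD_{r+1}$. We give a property in $\TD_{r+1}$, defined by linear comparisons, for which constant-depth circuits of test depth $r$ need size $2^{\Omega(n^{1/r})}$, even if they may use unbounded products and arbitrary real constants. The bound is proved for algebraic decision trees that work in parallel rounds in the sense of Valiant \cite{Valiant}. The closest results we know are the round hierarchy of Canonne and Gur \cite{CG}, which concerns queries to discrete inputs, and the depth hierarchy of Safran \cite{Safran}, which concerns ReLU networks. Neither model allows sign tests of real polynomials.

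Finally, we consider weights written in binary over a common denominator. Here the differences between the four logics disappear. The $\mathrm{TC}^0$ bound sharpens to majority-depth one in the sense of Maciel and Th\'erien \cite{MT}, and this is exact.

\section{Preliminaries}

Throughout, $\tau$ is a finite relational vocabulary, and a $\tau$-structure $\mA$ has universe $[n]=\{0,\dots,n-1\}$ with $n\geq2$. We write $\chi[\phi]\in\{0,1\}$ for the truth value of $\phi$, and $\chi_R$ for the characteristic function of $R$. Results of \cite{HHK} are numbered as in the arXiv version.

\subsection{Logics in probabilistic team semantics}

A \emph{probabilistic team} $\X$ over $\bar v=(v_1,\dots,v_k)$, $k\geq1$, gives a non-negative real weight to each assignment of $\bar v$. We identify it with a function $f\colon[n]^k\to\R_{\geq0}$. For a quantifier-free formula $\delta$, let $|\delta|$ be the total weight of the assignments that satisfy $\delta$. There are four kinds of atoms:
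\begin{itemize}
\item $\mA\models_\X\delta$ iff $|\neg\delta|\leq0$.
\item $\mA\models_\X\delta_0\leq\delta_1$ iff $|\delta_0|\leq|\delta_1|$.
\item $\mA\models_\X\delta_1\cisym_{\delta_0}\delta_2$ iff $|\delta_0\wedge\delta_1|\cdot|\delta_0\wedge\delta_2|=|\delta_0|\cdot|\delta_0\wedge\delta_1\wedge\delta_2|$.
\item $\mA\models_\X(\delta_0\mid\delta_1)\leq(\delta_2\mid\delta_3)$ iff $|\delta_0\wedge\delta_1|\cdot|\delta_3|\leq|\delta_2\wedge\delta_3|\cdot|\delta_1|$.
\end{itemize}
The logic $\Finc$ has the first two kinds, $\Find$ the first three, and $\Fcond$ the first and the last. All four kinds are expressible in $\Fcond$ \cite[Section 3.2]{HHK}.

Formulas are built with $\wcn$, $\wedge$, $\vvee$, $\exists^1$, and $\forall^1$. The team of total weight $0$ satisfies every formula. On other teams the connectives are classical negation, conjunction, and disjunction, and $\exists^1x$ and $\forall^1x$ range over the ways of giving $x$ one common value in all assignments. We may assume that the variables of the team are never bound. A formula is then evaluated like a first-order formula, with the bound variables acting as parameters of its atoms \cite[Propositions 3.3 and 3.4]{HHK}.

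Scaling the weights by a positive number does not affect these logics \cite[Proposition 3.1]{HHK}. We therefore define an \emph{instance} to be a pair $(\mA,\X)$ in which the weights sum to $1$. A \emph{team property} is a set of instances with fixed $\tau$ and $k$. A BSS-machine receives an instance as the list of all $\chi_R(\bar a)$ and $f(\bar a)$. Unnormalized weights are treated at the end of Section~\ref{sec:capture}.

\subsection{Logics over metafinite structures}

Let $\LL_0$ be the set of quantifier-free first-order formulas. The numerical terms and the formulas of $\LL_{r+1}$ are given by
\[
i::=f(\bar x)\mid i\times i\mid\SUM_{\bar x}(i,\gamma),\qquad
\phi::=\lambda\mid i\leq i\mid\neg\phi\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists x\phi\mid\forall x\phi,
\]
where $\lambda$ is a first-order atom and $\gamma\in\LL_r$. The term $\SUM_{\bar x}(i,\gamma)$ adds up the values of $i$ over the tuples $\bar x$ that satisfy $\gamma$. Thus $\LL_1$ is the logic $\Fsum$, and each $\LL_r$ is a fragment of $\mathsf{FO}(\SUM)$. Every formula of the three team logics is equivalent to an $\LL_1$-sentence \cite[Theorem 7.1]{HHK}.

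\subsection{Numerical predicates and duplication}

A \emph{numerical predicate} of arity $c$ specifies a subset of $[n]^c$ for each $n$. We let $\mN$ be either the class of all numerical predicates (the \emph{non-uniform} case) or the class of those first-order definable from $<$ and $\mathrm{BIT}$ (the \emph{uniform} case \cite{BIS}). Both are closed under first-order definitions, and Sections \ref{sec:circuits}--\ref{sec:hierarchy} apply to both. We write $\mathcal L[\mN]$ for a logic $\mathcal L$ with built-in symbols for the predicates in $\mN$.

For fresh variables $\bar z$, the \emph{duplicate} $\X^{\bar z}$ is the team over $\bar v\bar z$ that gives $(\bar a,\bar c)$ the weight $f(\bar a)$. Up to scaling, this is the team produced by the usual universal quantifiers $\forall\bar z$ of \cite{DHKMV}.

\begin{defn}
A team property $\mathcal P$ is definable up to duplication in a team logic $\mathcal L[\mN]$ if there is a formula $\phi(\bar v,\bar z)\in\mathcal L[\mN]$ such that $(\mA,\X)\in\mathcal P\iff\mA\models_{\X^{\bar z}}\phi$ for all instances.
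\end{defn}

In this situation $\mathcal P$ reduces to the model checking problem of $\phi$ by a map that only copies input entries and appends constants. Some copying is needed to obtain a circuit class. For example, if $n=2$ and $k=1$, each formula of $\Finc[\mN]$ has a constant truth value on the teams with $0<f(1)<f(0)$, so none defines $2f(1)\leq f(0)$.

\section{Circuits of bounded test depth}\label{sec:circuits}

A \emph{circuit} for universe size $n$ is a finite directed acyclic graph with the following gates:
\begin{itemize}
\item inputs $f(\bar a)$, $\chi_R(\bar a)$, and $1-\chi_R(\bar a)$, and constants $0$, $1$, and $-1$;
\item sums of arbitrarily many gates, and products of a left and a right gate;
\item \emph{tests} $g\leq g'$ and $g=g'$, where $g$ and $g'$ are gates;
\item \emph{connectives}: negations, and conjunctions and disjunctions of arbitrarily many gates.
\end{itemize}
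Tests and connectives are called \emph{Boolean} gates and have values in $\{0,1\}$. The output gate and the arguments of connectives must be Boolean. Other gates may have any gates as arguments. The value of $g$ is denoted by $\val(g)$.

The \emph{test depth} of a gate is the largest number of tests on a path that ends at it, the gate itself included. The \emph{degree} of $f(\bar a)$ is $1$, and that of the other inputs, the constants, and the Boolean gates is $0$. Degrees are maximized at sums and added at products, so they are at most $2^h$ in a circuit of depth $h$. A gate is \emph{positive affine} if its degree is at most $1$ and its subcircuit contains neither a Boolean gate nor the constant $-1$.

A family $(C_n)_{n\geq2}$ of circuits is an \emph{$\mN$-family} if it has bounded depth, the gates of $C_n$ are named by tuples in $[n]^c$ for a fixed $c$, and the gate types, input labels, argument relations, and output gate are given by predicates in $\mN$. In the non-uniform case this just means polynomial size and constant depth.

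\begin{defn}
For $r\geq1$, the class $\TD_r$ consists of the team properties decided by $\mN$-families of test depth at most $r$. Consider the following forms of tests, where $g_1,\dots,g_4$ are positive affine:
\[
\text{\rm(a)}\ \ g_1\leq g_2,\qquad
\text{\rm(b)}\ \ g_1\times g_2=g_3\times g_4,\qquad
\text{\rm(c)}\ \ g_1\times g_2\leq g_3\times g_4 .
\]
The subclass $\LIN$ of $\TD_1$ is obtained by allowing only tests of form {\rm(a)}, the subclass $\IND$ by allowing {\rm(a)} and {\rm(b)}, and the subclass $\COND$ by allowing all three.
\end{defn}

For instance, a non-uniform $\TD_1$ computation applies a Boolean $\mathrm{AC}^0$ circuit to the signs of polynomials that have bounded degree and polynomially bounded integer coefficients.

We write $\ACR$ for the class obtained by allowing products of arbitrarily many gates and dropping the bound on test depth. These are the circuits of \cite{BV}, whose sign gates simulate our Boolean gates, with constants and uniformity as above. In the uniform case $\ACR\subseteq\mathrm P^0_\R$, since a machine can construct and evaluate $C_n$.

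\section{Translations and the capturing result}\label{sec:capture}

\subsection{Translation from the logics to circuits}

\begin{theorem}\label{upper}
Every sentence of $\LL_r[\mN]$, $r\geq1$, defines a property in $\TD_r$. Every property definable up to duplication in $\Finc[\mN]$, $\Find[\mN]$, or $\Fcond[\mN]$ is in $\LIN$, $\IND$, or $\COND$, respectively.
\end{theorem}

\begin{proof}
We use a bounded number of gates for each subexpression and each assignment of the variables.
\begin{itemize}
\item[(1)] Write a quantifier-free formula $\gamma$ as a disjunction of mutually exclusive conjunctions of literals. Then $\chi[\gamma]$ is a sum of products of inputs $\chi_R(\bar a)$ and $1-\chi_R(\bar a)$ and of constants $0$ and $1$, the latter for equalities and numerical predicates. This gate is positive affine of degree $0$.
\item[(2)] The terms $f(\bar x)$ and $i\times i'$ become inputs and products. The term $\SUM_{\bar x}(i,\gamma)$ becomes the sum, over all values of $\bar x$, of the products of the gates for $i$ and $\gamma$. Here $\gamma$ is translated by (1) if it is in $\LL_0$, and by (3) otherwise.
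\item[(3)] The formula $i\leq i'$ becomes a test, and a first-order atom $\lambda$ becomes the test $1\leq\chi[\lambda]$. Connectives and quantifiers become connective gates.
\end{itemize}
By induction on $r$, terms of $\LL_r[\mN]$ get test depth at most $r-1$ and formulas get test depth at most $r$.

For the team logics, the weight of $\delta(\bar v,\bar z,\bar b)$ in $\X^{\bar z}$ is $\sum_{\bar a,\bar c}\chi[\delta(\bar a,\bar c,\bar b)]\cdot f(\bar a)$. By (1) this is computed by a positive affine gate. The four kinds of atoms therefore become tests of the forms (a), (a), (b), and (c). Connectives and quantifiers are treated as in (3).

In all cases the depth depends only on the formula. Name each gate by a bounded tuple of bits, identifying its role in the formula, followed by the assignment. The circuit is then first-order definable from $<$ and the numerical predicates of the formula, so we have an $\mN$-family.
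\end{proof}

\subsection{Translation from circuits to the logics}

The logics have no addition, subtraction, or numerical constants, and the sums of $\LL_1$ have quantifier-free conditions. The next lemma deals with these restrictions. Fix an $\mN$-family of depth at most $h$. We say that a formula $\beta(\bar x)$ \emph{evaluates} a Boolean gate $g$ if $\chi[\beta(g)]=\val(g)$ on all instances.

\begin{lem}\label{parse}
Let $j\geq0$ and $d\geq1$. Suppose that $\beta\in\LL_j[\mN]$ evaluates all Boolean gates of test depth at most $j$. Then there are $\gamma^+,\gamma^-\in\LL_j[\mN]$ such that every gate $g$ of test depth at most $j$ and degree at most $d$ satisfies
\begin{equation}\label{nf}
\val(g)=\sum_{\bar z,\bar u}\bigl(\chi[\gamma^+(g,\bar z,\bar u)]-\chi[\gamma^-(g,\bar z,\bar u)]\bigr)\,f(\bar u_1)\cdots f(\bar u_d),
\end{equation}
where $\bar u=\bar u_1\dots\bar u_d$. If $g$ is positive affine, then $\gamma^-(g,\bar z,\bar u)$ is always false.
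\end{lem}

\begin{proof}
A \emph{parse tree} of $g$ has a root labelled $g$. If $g$ is an input, a constant, or Boolean, the root is a leaf. If $g$ is a sum, the root has one subtree, which is a parse tree of some argument of $g$. If $g$ is a product, it has two subtrees, which are parse trees of the left and the right argument. By distributivity, $\val(g)$ is the sum over all parse trees of the product of the values of the leaves. If $g$ has degree at most $d$, each parse tree has at most $d$ leaves of the form $f(\bar a)$.

Address the nodes by words $w\in\{0,1\}^{\leq h}$, the only child of a sum node $w$ being $w0$. The \emph{code} $\bar z$ of a parse tree contains three items for each $w$: a bit telling whether $w$ is a node, the name $\bar x_w$ of its label, and a tuple $\bar y_w$ that begins with $\bar a$ if the label is $\chi_R(\bar a)$ or $1-\chi_R(\bar a)$. All unused entries are $0$. Codes have a fixed length, and each parse tree has exactly one code.

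As $h$ is fixed, the following predicates are first-order definable from the description of the family, and so belong to $\mN$:
\begin{itemize}
\item $\mathrm{Tree}^\pm(\bar x,\bar z,\bar u)$ states that $\bar z$ codes a parse tree of $\bar x$, that the product of its constant leaves is $\pm1$, and that its weight leaves, from left to right, are $f(\bar u_1),\dots,f(\bar u_e)$ for some $e\leq d$.
\item $\mathrm{Bool}_w(\bar z)$, $\mathrm{Pos}_{w,R}(\bar z)$, and $\mathrm{Neg}_{w,R}(\bar z)$ state that $w$ is a leaf labelled by a Boolean gate, by some $\chi_R(\bar a)$, and by some $1-\chi_R(\bar a)$, respectively.
\end{itemize}
Truncating $\bar y_w$ to the arity of $R$, let
\[
\gamma^\pm:=\mathrm{Tree}^\pm\wedge\bigwedge_w\Bigl((\mathrm{Bool}_w\to\beta(\bar x_w))\wedge\bigwedge_{R\in\tau}\bigl((\mathrm{Pos}_{w,R}\to R(\bar y_w))\wedge(\mathrm{Neg}_{w,R}\to\neg R(\bar y_w))\bigr)\Bigr).
\]
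This is a Boolean combination of atoms and instances of $\beta$, so it is in $\LL_j[\mN]$.

Fix the code of a parse tree of $g$. If some leaf other than a weight leaf has value $0$, the code contributes nothing to \eqref{nf}. Otherwise it contributes the product of its constant leaves and its weight leaves, multiplied by $\sum_{\bar u_{e+1},\dots,\bar u_d}f(\bar u_{e+1})\cdots f(\bar u_d)=1$. This proves \eqref{nf}. The last claim holds because no parse tree of a positive affine gate has a leaf $-1$.
\end{proof}

Connective gates are handled in the usual way. Let $E(\bar y,\bar x)$ state that $\bar y$ is an argument of $\bar x$. Given a formula $\theta(\bar x)$, let $\theta^0$ be false and
\begin{equation}\label{rec}
\begin{aligned}
\theta^{i+1}(\bar x):=\theta(\bar x)
&\vee\bigl(\mathrm{Or}(\bar x)\wedge\exists\bar y(E(\bar y,\bar x)\wedge\theta^i(\bar y))\bigr)
\vee\bigl(\mathrm{And}(\bar x)\wedge\forall\bar y(E(\bar y,\bar x)\to\theta^i(\bar y))\bigr)\\
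&\vee\bigl(\mathrm{Not}(\bar x)\wedge\exists\bar y(E(\bar y,\bar x)\wedge\neg\theta^i(\bar y))\bigr).
\end{aligned}
\end{equation}
Suppose that $\theta$ holds only of tests and evaluates all tests of test depth at most $j$. By induction on depth, $\theta^{h+1}$ then evaluates all Boolean gates of test depth at most $j$.

We can now prove the capturing result.

\begin{theorem}\label{capture}
Let $\mathcal P$ be a team property.
\begin{itemize}
\item[(i)] For each $r\geq1$, $\mathcal P$ is definable in $\LL_r[\mN]$ iff $\mathcal P\in\TD_r$. In particular, $\Fsum[\mN]$ captures $\TD_1$.
\item[(ii)] $\mathcal P$ is definable up to duplication in $\Finc[\mN]$, $\Find[\mN]$, or $\Fcond[\mN]$ iff it belongs to $\LIN$, $\IND$, or $\COND$, respectively.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{upper}, it remains to translate an $\mN$-family of depth at most $h$ into a formula.

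(i) We construct $\beta_j\in\LL_j[\mN]$ that evaluates all Boolean gates of test depth at most $j$. For $j=0$, use \eqref{rec} with $\theta$ false. The resulting formula mentions only numerical predicates, so it defines a predicate in $\mN$, and we let $\beta_0$ be the corresponding atom.

Given $\beta_j$, apply Lemma \ref{parse} with $d=2^h$ and put
\[
S(\bar y,\bar y'):=\SUM_{p\bar z\bar u}\Bigl(f(\bar u_1)\times\dots\times f(\bar u_d),\ \bigl(p=0\wedge\gamma^+(\bar y,\bar z,\bar u)\bigr)\vee\bigl(p=1\wedge\gamma^-(\bar y',\bar z,\bar u)\bigr)\Bigr).
\]
This is a term of $\LL_{j+1}[\mN]$. The arguments $g,g'$ of a test of test depth at most $j+1$ have test depth at most $j$, so \eqref{nf} gives
\[
S(g,g')-S(g',g)=\val(g)-\val(g').
\]
Let $\theta(\bar x)$ state that, for some $\bar y,\bar y'$, either $\bar x$ is the test $\bar y\leq\bar y'$ and $S(\bar y,\bar y')\leq S(\bar y',\bar y)$, or $\bar x$ is the test $\bar y=\bar y'$ and $S(\bar y,\bar y')=S(\bar y',\bar y)$. Then $\beta_{j+1}:=\theta^{h+1}$ is as required. The sentence $\exists\bar x(\mathrm{Out}(\bar x)\wedge\beta_r(\bar x))$ defines $\mathcal P$.

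(ii) Apply Lemma \ref{parse} with $j=0$, $\beta=\beta_0$, and $d=1$. Let $\bar p$ be a pair of fresh variables, let $\bar c_1,\dots,\bar c_4$ list $\{0,1\}^2$, and define the quantifier-free formulas
\[
\alpha_i:=\gamma^+(\bar y_i,\bar z,\bar v)\wedge\bar p=\bar c_i\qquad(i=1,\dots,4).
\]
Suppose that the parameters $\bar y_i$ name positive affine gates with values $a_i$. In the team $\X^{\bar z\bar p}$ the events $\alpha_i$ are pairwise disjoint, and $|\alpha_i|=a_i$ by \eqref{nf}. Each form of test is now expressed by one atom.
\begin{itemize}
\item[(a)] The atom $\alpha_1\leq\alpha_2$ states that $a_1\leq a_2$.
\item[(b)] With $\alpha:=\alpha_1\vee\dots\vee\alpha_4$, the atom $(\alpha_1\vee\alpha_3)\cisym_\alpha(\alpha_1\vee\alpha_4)$ states that $(a_1+a_3)(a_1+a_4)=(a_1+a_2+a_3+a_4)a_1$, that is, $a_1a_2=a_3a_4$.
\item[(c)] The atom $(\alpha_1\mid\alpha_1\vee\alpha_3)\leq(\alpha_4\mid\alpha_2\vee\alpha_4)$ states that $a_1(a_2+a_4)\leq a_4(a_1+a_3)$, that is, $a_1a_2\leq a_3a_4$.
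\end{itemize}
Each logic can express the atoms needed for its class. For each form, the relation ``$\bar x$ is a test of this form on the gates $\bar y_1,\bar y_2,\dots$'' belongs to $\mN$, since the depth is bounded. Conjoin this relation with the corresponding atom, bind the $\bar y_i$ by $\exists^1$, and let $\theta(\bar x)$ be the $\vvee$-disjunction over the permitted forms. Then $\theta$ evaluates all tests. Reading \eqref{rec} with $\wcn$, $\vvee$, $\exists^1$, and $\forall^1$, we obtain the formula $\exists^1\bar x(\mathrm{Out}(\bar x)\wedge\theta^{h+1}(\bar x))$, which defines $\mathcal P$ up to duplication.
\end{proof}

The same circuits describe the data complexity for arbitrary non-negative weights. The proof of Theorem \ref{upper} does not use normalization, and for the team logics one more test of form (a) detects total weight $0$. In the converse direction, normalization only supplies the number $1$ in Lemma \ref{parse}. We can instead append this number to the input: let $f'(\bar a,0)=f(\bar a)$, $f'(\bar0,1)=1$, and $f'=0$ elsewhere. In $\mathrm{Tree}^\pm$, require $\bar u_i=(\bar a,0)$ if the $i$th weight leaf is $f(\bar a)$, and $\bar u_i=(\bar0,1)$ for $i>e$. The proofs then go through with $f'$ in place of $f$, and the reduction still only copies entries and appends constants.

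\section{Comparison of the classes}\label{sec:compare}

In this section we separate the classes that differ in the polynomials they can test. Let $U=\{(x,y)\mid0<y<x<1/2\}$.

\begin{lem}\label{boundary}
Let $d\geq1$, and let $V\subseteq U$ be defined by a Boolean combination of finitely many conditions $q\leq0$ and $p=0$, where $p,q\in\R[x,y]$ and each $q$ has degree at most $d$. Then $V\neq\{(x,y)\in U\mid y\leq x^{d+1}\}$. If there are no conditions $p=0$, then also $V\neq\{(x,y)\in U\mid y=x^{d+1}\}$.
\end{lem}

\begin{proof}
We may assume that all the polynomials are nonzero. Substituting $x^{d+1}$ for $y$ sends distinct monomials of degree at most $d$ to distinct powers of $x$. Hence each $q$ has finitely many zeros on the curve $y=x^{d+1}$. Choose a disc in $U$, centred on the curve, on which no $q$ vanishes. Membership in $V$ is constant on the points of this disc at which no $p$ vanishes. These points are dense in the disc, so they occur on both sides of the curve. If there are no conditions $p=0$, they also include the centre.
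\end{proof}

\begin{theorem}\label{sep}
We have $\LIN\subsetneq\IND\subsetneq\COND\subsetneq\TD_1$ and $\bigcup_r\TD_r\subsetneq\ACR$.
\end{theorem}

\begin{proof}
The inclusions hold by definition. Let $n\geq4$ and $k=1$, and take unary relations $P=\{0,1\}$ and $Q=\{0,2\}$. For $(x,y)\in U$, give the elements $0,1,2,3$ the weights $y$, $x-y$, $x-y$, $1-2x+y$, and give the other elements weight $0$. Abbreviating $P(v)$, $Q(v)$, and $v=v$ by $P$, $Q$, and $\top$, we have $|P|=|Q|=x$ and $|P\wedge Q|=y$. We apply Lemma \ref{boundary} four times.
\begin{itemize}
\item[(1)] The atom $P\cisym_\top Q$ defines $y=x^2$. By the case $d=1$, it gives a property in $\IND\setminus\LIN$.
\item[(2)] The atom $(Q\mid P)\leq(Q\mid\top)$ defines $y\leq x^2$. Tests of form (b) are equations, so by the case $d=1$ it gives a property in $\COND\setminus\IND$.
\item[(3)] Let $i_\delta:=\SUM_v(f(v),\delta)$. The sentence $i_{P\wedge Q}\times i_\top\times i_\top\leq i_P\times i_P\times i_P$ defines $y\leq x^3$. By the case $d=2$, it gives a property in $\TD_1\setminus\COND$.
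\item[(4)] The property $|P\wedge Q|\leq|P|^n$ is in $\ACR$ and defines $y\leq x^n$. Consider a circuit of depth $h$ with binary products. Once the values of its Boolean gates are fixed, each test compares polynomials of degree at most $2^h$. Taking the union over the accepting choices of these values, we see that the accepted set is a Boolean combination of inequalities of degree at most $2^h$. By the case $d=n-1$, the circuit is incorrect if $n>2^h$.\qedhere
\end{itemize}
\end{proof}

The formulas in (1)--(3) use neither numerical predicates nor duplication, so they separate the four logics as originally defined. The separation of $\Fcond$ from $\Fsum$ in \cite[Theorem 7.2]{HHK} relies on a sentence that is not invariant under scaling. The sentence in (3) is invariant, and it separates the two logics already on distributions.

\section{The test depth hierarchy}\label{sec:hierarchy}

In this section we separate $\TD_r$ from $\TD_{r+1}$. The method of Section \ref{sec:compare} does not apply, since the separating property is defined by linear inequalities.

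Let $k=2$ and $\tau=\{P\}$ with $P$ unary. We regard $f(b,a)$, for $b\neq a$, as the support that $b$ gives to $a$, and $f(a,a)$ as the support that $a$ needs. Starting from the whole universe, we repeatedly delete the elements that have too little support:
\[
\kappa_0(x):=(x=x),\qquad
\kappa_{j+1}(x):=f(x,x)\leq\SUM_y\bigl(f(y,x),\ y\neq x\wedge\kappa_j(y)\bigr).
\]
Let $\Core_r$ be the property defined by the $\LL_r$-sentence $\exists x(P(x)\wedge\kappa_r(x))$. We prove the lower bound for a model in which all computation other than testing is free.

\begin{defn}
An $(r,D)$-tree is a finite decision tree whose leaves are at depth $r$ and are labelled accept or reject. Each inner node carries a finite list of real polynomials in the inputs, with degrees summing to at most $D$, and has a child for each vector of signs of these polynomials. An input follows the path given by the signs. The polynomials at the $j$th node of this path are its tests of round $j$.
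\end{defn}

\subsection{Signs of polynomials near a point}

Let $q\in\R[t_1,\dots,t_N]$ be nonzero, let $s\in\R^N$, and write $q(s+y)=\sum_ec_ey^e$. Let $e(q,s)$ be the lexicographically least exponent vector with $c_e\neq0$, and let $c(q,s)$ be its coefficient. The vector $e(q,s)$ is known as the Lazard valuation of $q$ at $s$ \cite{MPP}. For $\sigma\in\{-1,1\}^N$ and $\varepsilon\in\R^N$, we write $\sigma\varepsilon$ for the coordinatewise product.

\begin{lem}\label{local}
\begin{itemize}
\item[(i)] For every finite set of pairs $(q,s)$ with $q\neq0$, there is $\varepsilon\in(0,1)^N$ such that all these pairs and all $\sigma\in\{-1,1\}^N$ satisfy
\[
\sgn q(s+\sigma\varepsilon)=\sgn c(q,s)\cdot\prod_i\sigma_i^{e_i(q,s)}.
\]
\item[(ii)] If $q\neq0$ and all coordinates of $s$ except $s_i$ are fixed, then $e_i(q,s)>0$ for at most $\deg q$ values of $s_i$.
\item[(iii)] In an $(r,D)$-tree, the points of a line reach at most $(2D+1)^j$ nodes of depth $j$.
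\end{itemize}
\end{lem}

\begin{proof}
(i) Let $B\geq2$ be an integer exceeding all the degrees, and put $\varepsilon_i=\eta^{B^{N-i}}$. Then $\varepsilon^e=\eta^{\sum_ie_iB^{N-i}}$. On vectors with entries below $B$, this exponent increases strictly with the lexicographic order. So for small $\eta>0$, the term with exponent $e(q,s)$ determines the sign in each of the finitely many cases.

(ii) Expand $q$ in powers of $t_1-s_1,\dots,t_{i-1}-s_{i-1}$, with coefficients in $\R[t_i,\dots,t_N]$. Let $q'$ be the nonzero coefficient whose exponent is lexicographically least. It does not depend on $s_i$. Now $e_i(q,s)$ is the least exponent of $y_i$ in $q'(s_i+y_i,\dots,s_N+y_N)$, so it is positive iff $t_i-s_i$ divides $q'$. There are at most $\deg q'\leq\deg q$ such factors.

(iii) Restrict the polynomials of a node to the line. Those that do not vanish identically have at most $D$ zeros in total. The zeros divide the line into at most $2D+1$ points and intervals, and the sign vector is constant on each. Thus the line reaches at most $2D+1$ children of any node.
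\end{proof}

\subsection{The lower bound}

The idea is to arrange the elements in a tree and to give each one almost exactly the support it needs. The exact support of an element encodes which of its $m$ children survive. To learn whether the element itself survives, a test must single out this number among $2^m$ candidates, and we show that it can rarely do so before the children have been examined. The counting step is an adaptive version of the root counting in the Schwartz--Zippel lemma \cite{Schwartz}.

\begin{theorem}\label{lower}
Let $r\geq1$, $m\geq2$, and $n\geq3m^r$. If an $(r,D)$-tree decides $\Core_{r+1}$ on the instances with universe $[n]$, then
\[
n\,(2D+1)^r>2^m .
\]
\end{theorem}

\begin{proof}
Suppose for a contradiction that $n(2D+1)^r\leq2^m$.

\underline{The instances}: Let $T$ be the complete $m$-ary tree with $r+1$ levels. Its leaves are on level $1$, its root $\rho$ is on level $r+1$, and the children of an inner vertex $a$ are $a_0,\dots,a_{m-1}$. For a leaf, sums over the children are empty. Since $|T|<2m^r$, we may assume that $[n]$ contains $T$ and two further elements $o$ and $*$. Let $P=\{\rho\}$ and $Z=2^{m+2}n$. For $t\in[0,2^m+1]^T$ and $a\in T$, put
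\[
f(o,a)=1/Z,\qquad f(a_i,a)=2^i/Z,\qquad f(a,a)=t_a/Z.
\]
These weights sum to at most $1$. Give the remaining weight to $f(*,*)$, and let all other weights be $0$.

Working upwards from the leaves, call $a\in T$ \emph{active} if
\[
t_a\leq1+\sum_i2^i\,\chi[a_i\text{ is active}].
\]
Since $f(o,o)=0$, the formula $\kappa_j(o)$ holds for every $j$. By induction on the level $\ell$ of $a$, for all $j\geq\ell$ the formula $\kappa_j(a)$ holds iff $a$ is active. Hence the instance is in $\Core_{r+1}$ iff $\rho$ is active.

The weights are affine functions of $t$. Substituting them into the given decision tree, we obtain an $(r,D)$-tree in the variables $t_a$ that decides whether $\rho$ is active. We delete the tests that have become the zero polynomial, as their outcome is known, and we fix any order of the variables.

For $\omega\in\{0,1\}^T$, define
\[
s_a(\omega)=1+\sum_i2^i\omega(a_i),\qquad\sigma_a(\omega)=1-2\omega(a).
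\]
Choose $\varepsilon$ by Lemma \ref{local}(i) for all pairs $(q,s(\omega))$, where $q$ is any test of the decision tree and $\omega\in\{0,1\}^T$. Let
\[
t(\omega)=s(\omega)+\sigma(\omega)\varepsilon\ \in[0,2^m+1]^T .
\]
By induction on the level, $a$ is active for $t(\omega)$ iff $\omega(a)=1$.

\underline{Touched vertices}: We say that $a$ is \emph{touched in round $j$} for $\omega$ if $e_a(q,s(\omega))>0$ for some test $q$ of round $j$ on input $t(\omega)$. Lemma \ref{local}(i) and induction on the rounds give the following.
\begin{itemize}
\item[($\dagger$)] If $\sigma\in\{-1,1\}^T$ agrees with $\sigma(\omega)$ on all vertices touched for $\omega$ in rounds $1,\dots,j$, then $s(\omega)+\sigma\varepsilon$ and $t(\omega)$ reach the same node of depth $j$.
\end{itemize}
An inner vertex $a$ is \emph{early} for $\omega$ if, for some $j\leq r$, it is touched in round $j$ and none of its children is touched in a round before $j$.

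\underline{Counting}: Fix an inner vertex $a$, and fix $\omega$ outside the children of $a$. The $2^m$ completions of $\omega$ give $2^m$ distinct values of $s_a$. They all give the same $s_b$ for $b\neq a$, and the same $\sigma_b$ whenever $b$ is not a child of $a$. Let $t'(\omega)$ be defined like $t(\omega)$, but with $\sigma_b=1$ for all children $b$ of $a$. The points $t'(\omega)$ of the completions differ only in coordinate $a$, so they lie on one line.

Suppose that $a$ is early for a completion $\omega$, with round $j$ as a witness. By ($\dagger$), $t(\omega)$ and $t'(\omega)$ reach the same node of depth $j-1$. By Lemma \ref{local}(iii), this node belongs to a set of at most $(2D+1)^{j-1}$ nodes that does not depend on the completion. By Lemma \ref{local}(ii), each such node has a test $q$ with $e_a(q,s(\omega))>0$ for at most $D$ completions. Hence the number of completions for which $a$ is early is at most
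\[
\sum_{j=1}^rD(2D+1)^{j-1}=\frac{(2D+1)^r-1}{2}<\frac{2^m}{n}.
\]
So each inner vertex is early for less than a $1/n$ fraction of all $\omega$. There are fewer than $n$ inner vertices, and we can therefore choose $\omega$ for which no vertex is early.

\underline{The contradiction}: For this $\omega$, a vertex on level $\ell$ is not touched before round $\ell$. This is trivial for $\ell=1$. If a vertex on level $\ell\geq2$ is touched in round $j$, then one of its children is touched in a round $j'<j$, and $j'\geq\ell-1$ by induction. In particular, $\rho$ is not touched in any of the $r$ rounds.

Let $\omega'$ differ from $\omega$ only at $\rho$. Then $s(\omega')=s(\omega)$, and $\sigma(\omega')$ differs from $\sigma(\omega)$ only at $\rho$. By ($\dagger$), $t(\omega)$ and $t(\omega')$ reach the same leaf. But $\rho$ is active for exactly one of them.
\end{proof}

The next theorem transfers the bound to circuits, and hence to the logics.

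\begin{theorem}\label{hierarchy}
Fix $r\geq1$. Every circuit of size $M$, depth $h$, and test depth at most $r$ that decides $\Core_{r+1}$ for universe size $n$ satisfies
\[
(h+1)\log M=\Omega(n^{1/r}),
\]
even if it may use unbounded products and arbitrary real constants. Consequently $\TD_r\subsetneq\TD_{r+1}$, and $\LL_{r+1}$ is not contained in $\LL_r[\mN]$.
\end{theorem}

\begin{proof}
We simulate the circuit by a decision tree whose $j$th round performs the tests of test depth $j$. The outcomes of the earlier rounds determine all Boolean gates below such a test. After these values are substituted, the test asks for the sign of a polynomial of degree at most $M^h$. This gives an $(r,M^{h+1})$-tree. For large $n$, Theorem \ref{lower} with $m=\lfloor(n/3)^{1/r}\rfloor$ yields $r\log_2(2M^{h+1}+1)>m-\log_2n$, which is the claimed bound. Thus $\Core_{r+1}\notin\TD_r$, and the remaining claims follow from Theorem \ref{upper}.
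\end{proof}

In particular, the data complexity of $\Fsum$ and of the team logics lies strictly below every $\TD_r$ with $r\geq2$. Moreover, no model checking problem of these logics is hard for $\TD_2$, let alone for $\ACR$ or $\mathrm P^0_\R$, under reductions given for each $n$ by $n^{O(1)}$ polynomials of degree $n^{O(1)}$. Indeed, composing such a reduction from $\Core_2$ with the circuits of Theorem \ref{upper} would give $(1,n^{O(1)})$-trees for $\Core_2$, contradicting Theorem \ref{lower}.

\section{Data complexity for weights in binary}

In this section the weights are given as $f(\bar a)=p(\bar a)/q$, where the integers $p(\bar a)\geq0$ and $q>0$ are written in binary with a common length, and the input is a bit string. All circuit classes are uniform in the sense of \cite{BIS}. Let $\mathrm{TC}^0_1$ be the class of languages decided by circuits of polynomial size and constant depth, built from connectives and majority gates, in which each path contains at most one majority gate \cite{MT}. A majority gate outputs $1$ iff at least half of its arguments are $1$. The class is closed under $\mathrm{AC}^0$ many-one reductions. The upper bound below uses the standard method of adding numbers by column counts \cite{MT,Vollmer}.

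\begin{theorem}\label{binary}
Let $\mathcal L$ be any of $\Finc$, $\Find$, $\Fcond$, and $\Fsum$. A language is in $\mathrm{TC}^0_1$ iff it is $\mathrm{AC}^0$ many-one reducible to the model checking problem of a fixed formula of $\mathcal L$.
\end{theorem}

\begin{proof}
\underline{Inclusion}: It suffices to consider $\Fsum$. Connectives and quantifiers need no majority gates, so we only have to evaluate an atom $i\leq i'$ under a given assignment. By distributivity, each term is equivalent to a single sum, with a quantifier-free condition, of products of boundedly many weights. Multiply both sides by $q^e$, where $e$ is the larger number of factors. Each side is now a sum, over the tuples $\bar z$ satisfying a quantifier-free formula $\gamma$, of products of $e$ input integers.

Expanding the factors into bits, we can write this sum as $\sum_jc_j2^j$. Here $c_j$ counts the tuples $(\bar z,j_1,\dots,j_e)$ such that $\gamma$ holds, $j_1+\dots+j_e=j$, and bit $j_l$ of the $l$th factor is $1$ for each $l$. There are polynomially many tuples, and the condition is in $\mathrm{AC}^0$. So one layer of majority gates decides all inequalities $c_j\geq t$, and the logarithmically many bits $c_{j,b}$ of each $c_j$ are computed from the answers in $\mathrm{AC}^0$. Finally,
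\[
\sum_jc_j2^j=\sum_b\Bigl(\sum_jc_{j,b}2^{j+b}\Bigr)
\]
is a sum of logarithmically many numbers whose bits are known. Adding logarithmically many binary numbers and comparing two binary numbers are both in $\mathrm{AC}^0$ (see \cite{Immerman,Vollmer}).

\underline{Hardness}: It suffices to consider $\Finc$. Take a $\mathrm{TC}^0_1$ family of depth $h$. Map an input word to the structure that describes the circuit for its length, expanded by a unary relation $V$. This relation contains the gates that have value $1$ and whose subcircuit has no majority gate. Let the team be the uniform distribution over one variable $v$. This map is computable in $\mathrm{AC}^0$. No argument of a majority gate has a majority gate in its subcircuit, so
\[
\theta(x):=V(x)\vvee\Bigl(\mathrm{Maj}(x)\wedge\bigl((E(v,x)\wedge\neg V(v))\leq(E(v,x)\wedge V(v))\bigr)\Bigr)
\]
gives the value of every input gate and every majority gate, and it holds only of gates with value $1$. With $\theta^{h+1}$ defined by \eqref{rec}, the formula $\exists^1x(\mathrm{Out}(x)\wedge\theta^{h+1}(x))$ holds iff the circuit accepts.
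\end{proof}

\section{Conclusion}

We have characterized the data complexity of $\Finc$, $\Find$, $\Fcond$, and $\Fsum$ in the BSS-model by the classes $\LIN$, $\IND$, $\COND$, and $\TD_1$. This answers the first of the two questions posed in \cite{HHK}. The four classes are distinct, and an infinite strict hierarchy lies between them and the earlier upper bounds $\ACR$ and $\mathrm P^0_\R$. For binary weights with a common denominator, all four logics have data complexity $\mathrm{TC}^0_1$. Theorem \ref{lower} concerns algebraic access to the weights, and it does not separate $\mathrm{TC}^0_1$ from $\mathrm{TC}^0$.

We leave two questions open:
\begin{itemize}
\item Can the exponent $1/r$ in Theorem \ref{hierarchy} be replaced by a constant independent of $r$?
\item What majority-depth is needed when each rational weight has its own denominator?
\end{itemize}

\begin{thebibliography}{99}

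\bibitem{BV} T.~Barlag and H.~Vollmer. A logical characterization of constant-depth circuits over the reals. arXiv:2005.04916.

\bibitem{BIS} D.~A.~M. Barrington, N.~Immerman, and H.~Straubing. On uniformity within $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.}, 41, 1990.

\bibitem{CG} C.~Canonne and T.~Gur. An adaptivity hierarchy theorem for property testing. arXiv:1702.05678.

\bibitem{DHKMV} A.~Durand, M.~Hannula, J.~Kontinen, A.~Meier, and J.~Virtema. Probabilistic team semantics. In \emph{FoIKS}, 2018.

\bibitem{GM} E.~Gr\"adel and K.~Meer. Descriptive complexity theory over the real numbers. In \emph{STOC}, 1995.

\bibitem{Grohe} M.~Grohe. Query languages for machine-learning models. arXiv:2601.09381.

\bibitem{GSSV} M.~Grohe, C.~Standke, J.~Steegmans, and J.~Van den Bussche. Query languages for neural networks. arXiv:2408.10362.

\bibitem{HV} A.~Haak and H.~Vollmer. A model-theoretic characterization of constant-depth arithmetic circuits. arXiv:1603.09531.

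\bibitem{HHK} M.~Hannula, M.~Hirvonen, and J.~Kontinen. On elementary logics for quantitative dependencies. \emph{Ann. Pure Appl. Logic}, 173, 2022. arXiv:2104.04313.

\bibitem{HHKMMV} M.~Hannula, M.~Hirvonen, J.~Kontinen, Y.~Mahmood, A.~Meier, and J.~Virtema. Logics with probabilistic team semantics and the Boolean negation. \emph{J. Logic Comput.}, 35(3), 2025.

\bibitem{Hodges} W.~Hodges. Compositional semantics for a language of imperfect information. \emph{Log. J. IGPL}, 5, 1997.

\bibitem{IIMM} D.~Ibeling, T.~Icard, K.~Mierzewski, and M.~Moss\'e. Probing the quantitative--qualitative divide in probabilistic reasoning. \emph{Ann. Pure Appl. Logic}, 175, 2024.

\bibitem{Immerman} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{KY} J.~Kontinen and F.~Yang. Logics for first-order team properties. In \emph{WoLLIC}, 2019.

\bibitem{MT} A.~Maciel and D.~Th\'erien. Threshold circuits of small majority-depth. \emph{Inform. and Comput.}, 146, 1998.

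\bibitem{MPP} S.~McCallum, A.~Parusi\'nski, and L.~Paunescu. Validity proof of Lazard's method for CAD construction. \emph{J. Symbolic Comput.}, 92, 2019.

\bibitem{Safran} I.~Safran. Every layer counts: An exponential $L_2$ depth hierarchy for ReLU networks. arXiv:2608.23877.

\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM}, 27, 1980.

\bibitem{Soeteman} A.~Soeteman, B.~ten Cate, M.~Funk, B.~Kimelfeld, C.~Lutz, and M.~Sch\"onherr. Neuro-relational programs: Unifying queries and neural computation over structured data. arXiv:2606.11946.

\bibitem{Vaananen} J.~V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University Press, 2007.

\bibitem{Valiant} L.~G. Valiant. Parallelism in comparison problems. \emph{SIAM J. Comput.}, 4, 1975.

\bibitem{Vollmer} H.~Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.

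\end{thebibliography}

\end{document}
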